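# The q-Brauer algebra: an isomorphism with the BMW algebra, and the decomposition numbers over ℂ

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit isomorphism between Wenzl's $q$-Brauer algebra and a Birman–Murakami–Wenzl (BMW) algebra, valid outside one exceptional family of parameters. At roots of unity in characteristic different from 2, including the exceptional family, we realize the $q$-Brauer algebra as the endomorphism algebra of a tilting module of type $B$. Over $\mathbb C$ we compute the relevant tilting characters in terms of affine Kazhdan–Lusztig polynomials, with no bound on the order of the root of unity. This determines the complex decomposition matrices of the $q$-Brauer algebra.

## 1. Introduction

Let $\Bbbk$ be a commutative ring in which $q$, $z$ and $\xi=q-q^{-1}$ are units. Put $\delta=(z-z^{-1})/\xi$. Wenzl's algebra $B_n(q,z)$ is generated by elements $T_1,\dots,T_{n-1}$, satisfying the braid relations and $T_i^2=\xi T_i+1$, and an element $E$. With $J=T_2T_3T_1^{-1}T_2^{-1}$, the other relations are
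$$E^2=\delta E,\quad T_1E=ET_1=qE,\quad ET_2E=zE,\quad T_iE=ET_i\ (i>2),$$
$$J\cdot EJE=EJE=EJE\cdot J.$$
It is free of rank $(2n-1)!!$ [We].

As in [RSS], we assume that $\delta$ is a unit whenever cell modules are mentioned. Then $B_n$ is cellular, with cell modules $C(\lambda)$ indexed by partitions of $n,n-2,\dots$. Over a field, its simple modules $D(\mu)$ are indexed by the $\ell$-restricted ones, where $\ell$ is the order of $q^2$ [Ng]. Changing the sign of $E$ or of the $T_i$ shows that the four algebras $B_n(\pm q,\pm z)$ are isomorphic.

### Previous results

Rui, Si and Song [RSS] constructed Jucys–Murphy elements and determined when $B_n$ is semisimple. They name Gram determinants, blocks, and decomposition matrices for $q$ not a root of unity as further goals. Salmasian, Savage and Shen [SSS] describe the indecomposable objects of the associated category in characteristic zero, again for $q$ not a root of unity. I know of no earlier determination of the decomposition matrices. The algebra has been regarded as different from the BMW algebra, because their semisimplicity conditions differ [Ng, §5], [RSS, §1].

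More is known about the BMW algebra $\mathrm{BMW}_n(q,r)$.

- Its Gram determinants are computed in [RS1].
- If $r\notin\pm q^{\mathbb Z}$, it is Morita equivalent to a product of Hecke algebras [RS3].
- If $q$ is not a root of unity, its blocks [RS2] and complex decomposition numbers [Xu] are known.
- In the remaining case, Rui and Song [RSo] obtain the complex decomposition numbers for $\ell\ge 29$. The bound comes from the Kazhdan–Lusztig equivalence, which underlies Soergel's tilting character formula [So].

### New results

Write $g_i,e_i$ for the BMW generators, so that $g_i-g_i^{-1}=\xi(1-e_i)$ and $g_ie_i=r^{-1}e_i$. Put $X_1=r$ and $X_{i+1}=g_iX_ig_i$.

**Theorem A.** *Suppose that $1+zq^{2j}\in\Bbbk^\times$ for $|j|\le n$, and put $r=z/q$. Then*
$$T_i\longmapsto g_i+q\xi\,e_i(X_i+q)^{-1},\qquad E\longmapsto \frac{1+z}{r+q}\,e_1$$
*defines an isomorphism $B_n(q,z)\to \mathrm{BMW}_n(q,r)$. It identifies cell modules with the same label, and their Gram determinants up to units.*

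Thus, over a field, $B_n(q,z)$ is isomorphic to one of $\mathrm{BMW}_n(q,\pm z/q)$ unless both $z$ and $-z$ lie in $q^{2\mathbb Z}$. Some exception is necessary. For $q^2=-1$ and $z=1$ we have $B_2\cong\Bbbk[x,y]/(x,y)^2$, whereas $\mathrm{BMW}_2$ is generated by one element.

In characteristic different from 2, Theorem A transfers the known results on blocks and decomposition numbers to $B_n$ whenever $\ell=\infty$ or $z^2\notin q^{2\mathbb Z}$.

Now suppose that $\Bbbk$ is algebraically closed of characteristic different from 2, that $\ell<\infty$, and that $z^2\in q^{2\mathbb Z}$. After changing signs we may assume
$$v:=-q^{-1}\text{ has order }2\ell,\qquad z=-v^N,\qquad N>4n. \tag{1.1}$$
Put $m=\lceil N/2\rceil$. Let $\omega=0$ if $N$ is odd, and $\omega=(\frac12,\dots,\frac12)\in\mathbb R^m$ if $N$ is even.

Let $U$ be Lusztig's quantum group for $\mathfrak{so}_{2m+1}$, with parameter $v$ on long roots. For a partition $\lambda$, write $\Delta(\lambda)$, $\nabla(\lambda)$ and $\mathsf T(\lambda)$ for the Weyl, dual Weyl and indecomposable tilting modules of highest weight $\omega+\lambda$. Write $\lambda'$ for the transposed partition.

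**Theorem B.** *Under (1.1), $B_n(q,z)\cong\operatorname{End}_U(M_n)$ for an explicit tilting module $M_n$, and*
$$[C(\lambda):D(\mu)]=(\mathsf T(\mu'):\Delta(\lambda')).$$

Let $W_f$ be the group of signed permutations of $\mathbb R^m$. Let $W$ be the affine Weyl group generated by the reflections in the hyperplanes $a_i\pm a_j\in\ell\mathbb Z$ $(i\neq j)$ and $a_i\in\ell\mathbb Z$. Put
$$\varrho=\rho+\omega=(\tfrac N2,\tfrac N2-1,\dots,\tfrac N2-m+1).$$
Let $\mathfrak A$ be the alcove containing $(1-\varepsilon)\varrho$ for small $\varepsilon>0$. Take the reflections in its walls as Coxeter generators.

For $a\in\mathbb R^m$, let $x_a\in W$ be the longest element with $a\in x_a\overline{\mathfrak A}$. Let $p(a,b)$ be the Kazhdan–Lusztig value $P_{x_a,x_b}(1)$ if $a\in Wb$, and $0$ otherwise.

**Theorem C.** *Under (1.1), for $\Bbbk=\mathbb C$ and every $\ell\ge2$,*
$$[C(\lambda):D(\mu)]=\sum_{w\in W_f}\det(w)\;p\bigl(w(\varrho+\lambda'),\ \varrho+\mu'\bigr).$$

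Theorems A and C together cover all complex parameters. For odd $N$ they also give the decomposition numbers of $\mathrm{BMW}_n(q,v^{2m})$ with nonzero loop value, without the restriction $\ell\geq 29$. In odd characteristic, Theorem B is a reduction to tilting characters and we give no formula for them. We do not treat $z\in q^{2\mathbb Z}$ in characteristic 2.

The proof of Theorem C does not use the Kazhdan–Lusztig equivalence. It uses a quantum Whittaker functor, following Kostant and Sevostyanov [Se], and the codimension-one method of [AJS]. The idea that Whittaker reduction turns tensor products into convolution comes from [BF].

## 2. Hecke generators from BMW generators

### 2.1 Two settings

We work with objects $V_n$ and morphisms
$$g_i,X_i\in\operatorname{Aut}(V_n),\qquad \cup_i:V_{n-2}\to V_n,\qquad \cap_i:V_n\to V_{n-2},\qquad e_i=\cup_i\cap_i,$$
satisfying the affine Kauffman relations. The $g_i$ satisfy the braid relations, the $X_i$ commute, operations on disjoint strands commute, and
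$$g_i-g_i^{-1}=\xi(1-e_i),\quad g_i\cup_i=r^{-1}\cup_i,\quad \cap_ig_i=r^{-1}\cap_i,\quad \cap_i\cup_i=\delta_0:=1+\tfrac{r-r^{-1}}\xi,$$
$$\cap_i\cup_{i\pm1}=1,\quad \cap_ig_{i+1}^{\pm1}=\cap_{i+1}g_i^{\mp1},\quad g_{i+1}^{\pm1}\cup_i=g_i^{\mp1}\cup_{i+1},$$
$$X_{i+1}=g_iX_ig_i,\quad X_iX_{i+1}\cup_i=\cup_i,\quad \cap_iX_iX_{i+1}=\cap_i .$$

**Case I.** Take the Kauffman skein category on at most $n$ strands, with $X_1=r=z/q$, over
$$\mathbb Z[q^{\pm1},z^{\pm1},\xi^{-1},(1+zq^{2j})^{-1}:|j|\le n].$$
Its Hom spaces are free, and $\operatorname{End}(V_n)=\mathrm{BMW}_n$ has rank $(2n-1)!!$ [MW]. Over the fraction field, $X_i$ is diagonalizable with eigenvalues among $(rq^{2j})^{\pm1}$, $|j|<i$ [LR]. Hence $X_i+q$ has an inverse which is a polynomial in $X_i$. Put
$$c=q,\qquad u=r,\qquad \Pi_i=1.$$

For the second case, start from (1.1). Put $R=\Bbbk[[t]]$ and $K=\operatorname{Frac}R$. Lift $v^{1/2}$ to a nonconstant element of $R$, and put $q=-v^{-1}$, $z=-v^N$ and $r=v^{2m}$.

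Let $V$ be the vector representation and $V_n=\Delta(\emptyset)\otimes V^{\otimes n}$. Let $g_i$ be the braiding. On any $L\otimes V$, let $X$ be $r$ times the double braiding, and let $X_i$ be this operator for $L=V_{i-1}$. The relations above hold [OR].

Suppose that $L$ is simple over $K$, of highest weight $a-\rho$. Then $L\otimes V$ is multiplicity free. Its highest weights are the dominant $a+\beta-\rho$ with $\beta=\pm\epsilon_i$, and also $\beta=0$ when the last coordinate of $a-\rho$ is nonzero. On the summand indexed by $\beta$,
$$X=v^{2(a,\beta)+(\beta,\beta)}. \tag{2.1}$$
For odd $N$ this is a specialization of Case I, for any number of strands, because no odd power of $v$ is $1$ in $\Bbbk$.

**Case II.** Take this setting with $N$ even, so that $V_0$ is the spin module. The eigenvalues of $X_i$ are $1$ and odd powers of $v$. The latter differ from $1$ modulo $t$. So the projection $\Pi_i$ onto the eigenvalues other than $1$ is defined over $R$. Put
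$$c=-1,\qquad u=v^{2m+1}.$$
The summand $\beta=0$ always occurs and has the same quantum dimension as $L$. Hence $\cap_i(1-\Pi_i)\cup_i=1$. In particular,
$$\text{in Case II,}\qquad (1-\Pi_i)\cup_i\varphi=0\ \Longrightarrow\ \varphi=0. \tag{2.2}$$

In both cases we have
$$z=qu=cr,\qquad X_1\Pi_1=u\Pi_1,\qquad \Pi_i\cup_i=\Pi_{i+1}\cup_i,\qquad \cap_i\Pi_i=\cap_i\Pi_{i+1}.$$
Put $Y_i=X_i+c$. It is invertible on the image of $\Pi_i$ and zero on its kernel. Write $Y_i^{-1}$ for the inverse, extended by zero. Define
$$M_n=\Pi_1\cdots\Pi_nV_n,\qquad \sqcup_i=Y_{i+1}\cup_i,\qquad \sqcap_i=\cap_iY_i^{-1},\qquad T_i=g_i+c\xi\cup_i\sqcap_i .$$

### 2.2 The relations

**Proposition 2.1.** *The maps $T_i,\sqcup_i,\sqcap_i$ restrict to the objects $M_n$, where they satisfy:*

1. *$\sqcap_i\sqcup_{i\pm1}=1$;*
2. *$\sqcap_{i+1}T_i=\sqcap_iT_{i+1}$ and $T_i\sqcup_{i+1}=T_{i+1}\sqcup_i$;*
3. *$T_i^2=\xi T_i+1$;*
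4. *$T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$;*
5. *$X_{i+1}=T_iX_iT_i-\xi z\sqcup_i\sqcap_i$.*

*Proof.* We may work over the fraction field. In this proof the indices $1,2,3$ stand for $i,i+1,i+2$. The skein relation and $g_1X_1=X_2g_1^{-1}$ give
$$g_1Y_1+c\xi e_1=Y_2g_1^{-1}+c\xi. \tag{2.3}$$
Since $e_1\Pi_1=e_1\Pi_2$, it follows that
$$T_1Y_1=Y_2g_1^{-1}+c\xi\qquad\text{on the images of }\Pi_1\text{ and of }\Pi_2. \tag{2.4}$$

Clearly $\sqcup_i$ and $\sqcap_i$ restrict. In Case II, (2.4) shows that $(1-\Pi_2)T_1M_n=0$. The operator $X_1X_2$ commutes with $T_1$. Its eigenvalues are even powers of $v$ on $M_n$, and odd powers on the image of $(1-\Pi_1)\Pi_2$. So $T_1$ preserves $M_n$. All remaining computations have source some $M_j$.

(1) We have $\sqcap_1\sqcup_2=\cap_1Y_3Y_1^{-1}\cup_2=Y_1\cap_1\cup_2Y_1^{-1}=1$ and $\sqcap_2\sqcup_1=\cap_2\Pi_3\cup_1=1$.

(2) By (2.4) and (1),
$$\sqcap_2T_1Y_1=\cap_2g_1^{-1}+c\xi\sqcap_2=\cap_1T_2=\sqcap_1T_2Y_1,$$
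$$T_2\sqcup_1=(Y_3g_2^{-1}+c\xi)\cup_1=g_1\sqcup_2+c\xi\cup_1=T_1\sqcup_2 .$$

(3) The skein relation gives $T_1-\xi=g_1^{-1}-\xi\cup_1\sqcap_1X_1$. With $\kappa=r^{-1}+c\xi\sqcap_1\cup_1$, we obtain
$$T_1(T_1-\xi)-1=\xi\cup_1\bigl(c\sqcap_1g_1^{-1}-\kappa\sqcap_1X_1\bigr). \tag{2.5}$$
In Case II this vanishes by (2.2).

In Case I we use the bubble formula [BB, §7]. It says that
$$\mathsf w_j(s)=\cap_j\frac{s}{s-X_j}\cup_j+\frac{r^{-1}}{\xi}-\frac{s^2}{s^2-1}$$
satisfies
$$\mathsf w_{j+1}(s)=\mathsf w_j(s)\,\frac{(s-X_j)^2(s-q^2X_j^{-1})(s-q^{-2}X_j^{-1})}{(s-X_j^{-1})^2(s-q^2X_j)(s-q^{-2}X_j)} .$$
On the leftmost strand $X=r$, and $\delta_0=(r+q)(r-q^{-1})/(r\xi)$ shows that the series vanishes at $s=-q$. The multiplier has no pole there, so all $\mathsf w_j(-q)$ vanish. This says that $\kappa=q$.

The mirror image of (2.3) is $g_1^{-1}Y_2=Y_1g_1+q\xi(e_1-1)$. Therefore
$$\sqcap_1g_1^{-1}Y_2=\kappa\cap_1-q\xi\sqcap_1=\sqcap_1(qX_1+1)=\sqcap_1X_1Y_2,$$
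and (2.5) vanishes.

(4) Put $D=T_1T_2T_1-T_2T_1T_2$. Applying (2.4) twice gives
$$T_2T_1Y_1=G:=Y_3g_2^{-1}g_1^{-1}+c\xi(g_1^{-1}+T_2).$$
Hence $DY_1=T_1G-GT_2$. Modulo maps of the form $\cup_1\varphi$, this equals
$$\begin{aligned} g_1G-GT_2&=Y_3g_2^{-1}g_1^{-1}(g_2-T_2)+c\xi\bigl(1+(g_1-g_1^{-1})T_2-T_2^2\bigr)\\ &=-c\xi Y_3\cup_1\sqcap_2-c\xi^2e_1T_2 .\end{aligned}$$
So $D$ has the form $\cup_1\varphi$. In Case II, (2.2) gives $D=0$.

In Case I, (3) gives $T_2D=D(\xi-T_1)$. If $D\ne0$, the space $D\cdot\mathrm{BMW}_n$ therefore contains an eigenvector $\cup_1\varphi$ for left multiplication by $T_2$. Its eigenvalue $\theta$ is $q$ or $-q^{-1}$. Applying $\cap_1$ yields
$$\theta\delta_0\,\varphi=\bigl(r+q\xi(X_1^{-1}+q)^{-1}\bigr)\varphi .$$
Every eigenvalue of the operator on the right is regular along $q=1$, whereas $\theta\delta_0$ has a pole there. Hence $D=0$.

(5) Multiply (2.4) on the right by $T_1$, and use (3) and $g_1^{-1}T_1=1+\xi z\cup_1\sqcap_1$. ∎

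Indices now have their usual meaning. Write $\sqcup=\sqcup_1$ and $\sqcap=\sqcap_1$. The next proof verifies relations of the kind that define the $q$-Brauer category of [ST].

**Proposition 2.2.** *The assignments $T_i\mapsto T_i$ and $E\mapsto u\sqcup\sqcap$ define a homomorphism $\Phi:B_n(q,z)\to\operatorname{End}(M_n)$.*

*Proof.* The scalar $\cap_1\Pi_1\cup_1$ is $\delta_0$ in Case I and $\delta_0-1$ in Case II. In both cases substitution gives
$$u\sqcap\sqcup=\frac{1+cu}{u+c}\cap_1\Pi_1\cup_1=\delta.$$
Composing 2.1(5) with $\sqcup$ gives $T_1^2\sqcup=u^{-2}(1+\xi z\delta)\sqcup=q^2\sqcup$. So $T_1\sqcup=q\sqcup$ by 2.1(3). Likewise $\sqcap T_1=q\sqcap$.

By 2.1(2), $\sqcap_{i+1}=\sqcap_iT_{i+1}T_i^{-1}$, and in particular $\sqcap J=\sqcap_3$. Hence
$$\sqcap T_2\sqcup=\sqcap_2T_1\sqcup=q,\qquad \sqcap J\sqcup=\sqcup\sqcap,\qquad \sqcap^2J=\sqcap^2. \tag{2.6}$$
Similarly $T_2^{-1}T_3T_1^{-1}T_2\sqcup=\sqcup_3$, so $(T_3-T_1)T_2\sqcup^2=0$. Also $(T_3-T_1)\sqcup^2=0$. Therefore $(T_3-T_1)T_2^{-1}\sqcup^2=0$, which says that $J\sqcup^2=\sqcup^2$. The remaining relations involve disjoint strands. ∎

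We record two consequences. The elements of [We, RSS] defined by $E_{(0)}=1$ and
$$E_{(f+1)}=E\,T_2\cdots T_{2f+1}T_1^{-1}\cdots T_{2f}^{-1}E_{(f)}$$
satisfy, by 2.1(2) and induction,
$$\Phi(E_{(f)})=u^f\sqcup^f\sqcap^f. \tag{2.7}$$
The Jucys–Murphy elements of [RSS, §4] satisfy $L_1=0$ and $L_{i+1}=T_iL_iT_i+T_i-q^2z^{-1}E_{i,i+1}$. Here $E_{1,2}=E$ and $E_{i+1,i+2}=T_i^{-1}T_{i+1}E_{i,i+1}T_{i+1}T_i^{-1}$. By 2.1(2), $\Phi(E_{i,i+1})=u\sqcup_i\sqcap_i$. So 2.1(5) gives
$$\Phi(1+\xi L_i)=X_i/u. \tag{2.8}$$

## 3. Proof of Theorem A

It suffices to work over the ring of Case I, where $\Phi$ is the stated map. By 2.1(2), its image contains every $\sqcup_i\sqcap_i$. By 2.1(5), it contains every $X_i$, and hence every $Y_i^{\pm1}$. It therefore contains $e_i=Y_{i+1}^{-1}\sqcup_i\sqcap_iY_i$ and $g_i$. So $\Phi$ is a surjection between free modules of the same finite rank, and is an isomorphism.

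The cell ideals of $B_n$ are generated by the elements $E_{(f)}x_\lambda$, where $x_\lambda$ is the $q$-symmetrizer of a Young subgroup on the last $n-2f$ strands. The left and right cell modules are generated by the same elements modulo higher ideals. The same description holds for $\mathrm{BMW}_n$, with $e_1e_3\cdots e_{2f-1}$ in place of $E_{(f)}$ [En].

By (2.7), $\Phi(E_{(f)})$ is a unit multiple of $e_1e_3\cdots e_{2f-1}$. For $j>2f$, the elements $T_j$ and $g_j$ act equally on it modulo the ideal generated by $e_1e_3\cdots e_{2f+1}$. So $\Phi$ identifies the cell ideals and the left and right cell modules. It also identifies their multiplication pairings up to a unit, and hence their Gram determinants up to a unit. ∎

## 4. Proof of Theorem B

We use the following standard facts, which hold for every order of $v$ ([Lu, Ch. 27], [Ka], [RH]; see also [AST]).

- Tensor products preserve Weyl filtrations and good filtrations.
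- If $L$ has a Weyl filtration and $L'$ a good filtration, then $\operatorname{Ext}^1(L,L')=0$. Over $R$, the module $\operatorname{Hom}(L,L')$ is free and commutes with base change.

The modules $V$ and $M_0=\nabla(\emptyset)$ are tilting, so every $M_j$ is tilting.

Work over $\Bbbk$. Let $\mathcal F(L)\subset L\otimes V$ be the sum of the generalized eigenspaces of $X$ with eigenvalue other than $-c$. Then $M_j=\mathcal F^jM_0$. The natural maps $\sqcup_i,\sqcap_i$ make $\mathcal F$ self-adjoint, by the calculation in 2.1(1).

For $|\lambda|<m$, the module $\mathcal F\nabla(\lambda)$ has a good filtration with one factor $\nabla(\lambda\pm\square)$ for each addable or removable box. Multiplicities in $M_n$ therefore count up-down tableaux, and
$$\dim\operatorname{End}_U(M_n)=(2n-1)!!.$$

Let $\mathcal A$ be the linear category on the objects $M_j$ generated by all $T_i,\sqcup_i,\sqcap_i$. It is stable under $\mathcal F$. The next argument is in the spirit of Libedinsky's light leaves.

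**Lemma 4.1.** *Let $j\le 2n$ and $l=|\lambda|$. Then $\operatorname{Hom}(M_j,\nabla(\lambda))$ is spanned by maps $f\circ\alpha$, with $f:M_l\to\nabla(\lambda)$ and $\alpha\in\mathcal A$.*

*Proof.* We use induction on $j$. We may assume $j\ge l+2$, since otherwise $j=l$ or the space is zero. Call a map into $\mathcal F\nabla(\lambda)$ *admissible* if it is a linear combination of maps $\mathcal F(f)\circ\alpha$, with $f$ and $\alpha$ as above. By adjunction, it suffices to show that every map $M_{j-1}\to\mathcal F\nabla(\lambda)$ is admissible.

There is a submodule $L\subset\mathcal F\nabla(\lambda)$ filtered by the $\nabla(\lambda-\square)$, with quotient filtered by the $\nabla(\lambda+\square)$. Apply the inductive hypothesis to one filtration factor at a time, and lift using the vanishing of $\operatorname{Ext}^1$. For $i<j$ this gives:

- every map $M_i\to L$ is a sum of maps $h\circ\alpha$ with $h:M_{l-1}\to L$;
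- modulo maps into $L$, every map $M_i\to\mathcal F\nabla(\lambda)$ is a sum of maps $h\circ\alpha$ with $h:M_{l+1}\to\mathcal F\nabla(\lambda)$.

A map $h:M_{l-1}\to\mathcal F\nabla(\lambda)$ equals $\mathcal F(f)\circ\sqcup_l$, where $f$ is its adjoint. So all maps $M_i\to L$ with $i<j$ are admissible. It remains to show that admissible maps span $\operatorname{Hom}(M_{l+1},\mathcal F\nabla(\lambda)/L)$.

Let $d_\lambda=\dim\operatorname{Hom}(M_l,\nabla(\lambda))$, the number of standard $\lambda$-tableaux. The space in question has dimension $\sum d_{\lambda+\square}=(l+1)d_\lambda$. So it suffices to prove that if
$$h=\sum_{i=1}^{l+1}\mathcal F(f_i)\,T_lT_{l-1}\cdots T_i$$
has image in $L$, then all $f_i$ vanish.

Grade modules by the coordinate sum of weights. Let $V_+$ be spanned by the weight vectors $\mathbf v_1,\dots,\mathbf v_m$ of weights $\epsilon_1,\dots,\epsilon_m$. The top degree part of $M_{l+1}$ is the highest weight line of $M_0$ tensored with $V_+^{\otimes(l+1)}$. It is killed by $h$ and by all caps. On it, $T_i=g_i$ is the type $A$ braiding. For $a\ne b$, this sends $\mathbf v_a\otimes\mathbf v_b$ to $\mathbf v_b\otimes\mathbf v_a$ plus a multiple of $\mathbf v_a\otimes\mathbf v_b$.

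Suppose that $i$ is minimal with $f_i\ne0$. Then $f_i(x)\neq0$ for a basis tensor $x$ of weight $\omega+\lambda$. It does not involve $\mathbf v_m$, because $l<m$. Insert $\mathbf v_m$ in position $i$ of $x$ and apply $h$. The component with last factor $\mathbf v_m$ is $f_i(x)\otimes\mathbf v_m\ne0$, a contradiction. ∎

Taking $\lambda=\emptyset$ and $j=2n$, and using adjunction, shows that every endomorphism of $M_n$ lies in $\mathcal A$.

By 2.1(2), $\mathcal A$ is generated by $\sqcup$, $\sqcap$ and the Hecke algebras $H_j$. As a bimodule over $\langle T_1,T_3,T_4,\dots\rangle$, the algebra $H_j$ is generated by $1,T_2,J$, by the double coset decomposition. So (2.6) gives
$$\sqcap H_j\sqcup\subset H_{j-2}+H_{j-2}\sqcup\sqcap H_{j-2}.$$
We can therefore move all cups to the left of all caps. Thus $\operatorname{End}(M_n)=\sum_f H_n\sqcup^f\sqcap^fH_n$. By (2.7), $\Phi$ is surjective. By dimension it is an isomorphism over $\Bbbk$, and hence also over $R$.

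Over $K$ the algebra is semisimple. By [RSS, §4], the joint eigenvalues of the $1+\xi L_i$ on $C(\lambda)$ are indexed by the up-down tableaux ending at $\lambda$. Adding a box of content $k$ contributes $q^{2k}$, and removing it contributes $u^{-2}q^{-2k}$. These eigenvalues determine the tableau, since $N>4n$ and $v$ is transcendental.

Comparison with (2.1) and (2.8) gives $C(\lambda)\cong\operatorname{Hom}(M_n,\nabla(\lambda'))$ over $K$. So these two modules have the same composition factors over $\Bbbk$.

The simple $\operatorname{End}(M_n)$-module attached to a summand $\mathsf T(\nu)$ of $M_n$ occurs in $\operatorname{Hom}(M_n,\nabla(\lambda'))$ with multiplicity
$$\dim\operatorname{Hom}(\mathsf T(\nu),\nabla(\lambda'))=(\mathsf T(\nu):\Delta(\lambda')).$$
This is $1$ for $\lambda=\nu'$. Otherwise it vanishes unless $|\lambda|<|\nu|$, or $|\lambda|=|\nu|$ and $\lambda$ dominates $\nu'$. By unitriangularity of the cellular decomposition matrix, the simple module is $D(\nu')$. ∎

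## 5. Proof of Theorem C

We pass from deformed Verma modules to Soergel bimodules by a fully faithful functor. We then recover the tilting modules as quotients.

### 5.1 Deformed Verma modules

Take $R=\mathbb C[[t]]$ and $v=\zeta\exp(t)$, where $\zeta$ has order $2\ell$. Fix the needed fractional powers of $v$. Let $\Lambda$ be the weight lattice. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and $\alpha_m=\epsilon_m$. We use the coproduct of [Lu].

Put $S=\mathbb C[[t,\eta_1,\dots,\eta_m]]$. Let $S_0\subset S$ be the Laurent polynomial $R$-algebra spanned by the $\exp(\eta,\beta)$, $\beta\in\Lambda$.

Let $U'\subset U_K$ be the $R$-subalgebra generated by $\mathsf E_i,\mathsf F_i,\mathsf K_i^{\pm1}$, without divided powers. Let $U'^-$ be generated by the $\mathsf F_i$. Consider $U'\otimes_RS$-modules graded by $\omega+\mathbb Z^m$, on which $\mathsf K_i$ acts in degree $\mu$ by $v^{(\mu,\alpha_i)}\exp(\eta,\alpha_i)$.

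Let $\mathcal M(a)=U'^-\otimes_R S$ be the Verma module of highest weight $a-\rho$, with generator $m_a$. Let $\mathcal O$ be the category of modules with a finite Verma flag. It is stable under $-\otimes V$, since $\mathcal M(a)\otimes V$ is free over $U'^-\otimes S$ on $m_a\otimes V$.

Since $v^{1/2}\pm v^{-1/2}$ are units, Lusztig's braid operators preserve $U'$. So $U'$ contains the root vectors. Let $\mathcal N\in\mathcal O$, and let $L$ be a Weyl module over $R$. In the product formula for the quasi-$R$-matrix [Ja, 8.30], put all divided powers on $L$. This shows that the braidings of $\mathcal N$ with $L$ are defined over $S$. In particular $X$ acts on $\mathcal N\otimes V$.

Write $\mathbf y^\beta$ for the basis of $R[\Lambda]$, and put $Z=R[\Lambda]^{W_f}$. Quantum traces over $L$ of the double braiding give a natural action of $Z$ on $\mathcal O$ [Dr]. On $\mathcal M(a)$ it is the restriction of
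$$\mathrm{ev}_a:R[\Lambda]\to S,\qquad \mathbf y^\beta\mapsto v^{2(a,\beta)}\exp 2(\eta,\beta).$$

Identify the linear form $(\eta,\beta)+kt$ with the affine function $b\mapsto k-(b,\beta)$ on $\mathbb R^m$. This gives an action of $W$ on $S$. A vector $\gamma\in\mathbb Z^m$ is a translation in $W$ exactly when $\zeta^{2(\gamma,\beta)}=1$ for all $\beta\in\Lambda$. Writing $\bar x$ for the linear part of $x\in W$, we obtain
$$\mathrm{ev}_{xa}\circ\bar x=x\circ\mathrm{ev}_a. \tag{5.1}$$
Two points define the same maximal ideal of $Z$ exactly when they are $W$-conjugate. The map $\mathrm{ev}_a$ identifies the corresponding completion of $Z$ with $S^{W_a}$, where $W_a$ is the stabilizer of $a$.

### 5.2 The Whittaker functor

For a graded module $\mathcal N$, define
$$\mathbb V\mathcal N=\mathcal N\big/\bigl\langle \mathsf F_ix-v^{(\mu,\epsilon_i)}x\ :\ x\in\mathcal N_\mu,\ 1\le i\le m\bigr\rangle_S .$$
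This functor is right exact and commutes with base change.

Let $\mathbf i$ be a word of weight $\nu=\sum\nu_i\alpha_i$. Let $\mathrm{inv}(\mathbf i)$ count the pairs in which a letter $j+1$ precedes a letter $j$. Write $\doteq$ for equality up to a unit of $S_0$ depending only on the weights involved. For homogeneous $x$, the definition gives
$$[\mathsf F_{\mathbf i}x]\doteq v^{\mathrm{inv}(\mathbf i)}[x].$$
The recursion defining Lusztig's form [Lu, 1.2] gives
$$(\theta_{\mathbf i},\theta_m^{(\nu_m)}\cdots\theta_1^{(\nu_1)})\doteq v^{\mathrm{inv}(\mathbf i)},\qquad (\theta_{\mathbf i},\theta_1^{(\nu_1)}\cdots\theta_m^{(\nu_m)})\doteq v^{-\mathrm{inv}(\mathbf i)}. \tag{5.2}$$
This is the calculation behind Feigin's homomorphism. It shows that $\mathsf F_{\mathbf i}\mapsto v^{\mathrm{inv}(\mathbf i)}$ is a well-defined functional on $U'^-$. Hence $\mathbb V\mathcal M(a)=S$. Verma flags split over $U'^-\otimes S$, so $\mathbb V$ is exact on $\mathcal O$.

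Consider $W_f$-equivariant functions from the set $\{0,\pm\epsilon_i\}$ of weights of $V$ to $R[\Lambda]$. The constant ones form $Z$. Define
$$y(\beta)=\mathbf y^\beta\ \ (\beta\neq0),\qquad y(0)=v^{-1},\qquad \sigma=\prod_i(\mathbf y^{\epsilon_i/2}+\mathbf y^{-\epsilon_i/2}),\qquad \vartheta=\frac{\sigma}{1+y}.$$
Put $\Gamma=Z[y,\vartheta]$.

The element $y$ is a root of $f(s)=\prod_\beta(s-y(\beta))\in Z[s]$. Here $f(0)$ is a unit, $f(-1)=-(1+v^{-1})\sigma^2$, and $f'(-1)\in R\sigma^2$. Expand $f(y)=0$ in powers of $1+y$, and divide by $1+y$ and by $(1+y)^2$. This shows that $\Gamma$ has the $Z$-basis
$$\vartheta,\ 1,\ y,\ \dots,\ y^{2m-1}. \tag{5.3}$$

There is a second map $Z\to\Gamma$, $h\mapsto h^+$, determined by $\mathrm{ev}_a(h^+(\beta))=\mathrm{ev}_{a+\beta}(h)$. It lands in $\Gamma$ because $Z$ is generated by $\sigma$ and the power sums $h_j=\sum_{\beta\ne0}\mathbf y^{j\beta}$, and
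$$\sigma^+=v\sigma-\xi\vartheta,\qquad h_j^+=h_j+(v^2y)^j+(v^2y)^{-j}-y^j-y^{-j}.$$
We use $h\mapsto h^+$ as the left $Z$-module structure on $\Gamma$.

The ring $\Gamma$ acts naturally on $\mathcal N\otimes V$. Constants act through $\mathcal N$, the element $y$ acts as $v^{-1}X$, and $h^+$ acts as $h$ on $\mathcal N\otimes V$. To check this, pass to $\operatorname{Frac}S$. There $\mathcal N$ is a sum of Verma modules, and $b\in\Gamma$ acts on $\mathcal M(a+\beta)\subset\mathcal M(a)\otimes V$ by $\mathrm{ev}_a(b(\beta))$.

**Proposition 5.1.** *There is a natural $Z\otimes S$-linear isomorphism $\Gamma\otimes_Z\mathbb V\mathcal N\cong\mathbb V(\mathcal N\otimes V)$.*

*Proof.* Tensoring with the lowest weight vector of $V$ gives a map $\mathcal N\to\mathcal N\otimes V$. Taking the coefficient of the highest weight vector gives a map back. Both commute with the operators $x\mapsto v^{-(\mu,\epsilon_i)}\mathsf F_ix$ up to constant powers of $v$. After rescaling on weight spaces, they induce natural maps
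$$\iota:\mathbb V\mathcal N\to\mathbb V(\mathcal N\otimes V),\qquad \pi:\mathbb V(\mathcal N\otimes V)\to\mathbb V\mathcal N .$$
We claim that $b\otimes x\mapsto b\,\iota(x)$ is an isomorphism. By exactness we may take $\mathcal N=\mathcal M(a)$. Both sides are then free of rank $2m+1$, and everything is defined over $S_0$. Put $\tau(b)=\pi b\iota$. It suffices to prove that the form $\tau(bb')$ has unit determinant. We suppress $\mathrm{ev}_a$ from the notation.

*Step 1: the matrices of $X^{\pm1}$.* The weight basis of $V$ is a chain. From bottom to top, its successive vectors are joined by the $\mathsf E_i$, with unit coefficients and with labels
$$1,2,\dots,m,m,\dots,2,1. \tag{5.4}$$
The classes $[m_a\otimes\mathbf v]$ of these vectors form a basis of $\mathbb V(\mathcal M(a)\otimes V)$.

Work over the fraction field. The quantum Casimir operator of [Lu, 6.1] is $\Omega\Xi$. Here $\Xi$ acts in degree $\mu$ by $v^{(\mu+\rho,\mu+\rho)}\exp2(\eta,\mu)$, and
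$$\Omega=\sum_\nu\Omega_\nu,\qquad \Omega_\nu\doteq\sum_b\mathsf S(b^-)\,b^{*+}.$$
In this formula $\mathsf S$ is the antipode, and $b,b^*$ run through dual bases of weight $\nu$. Comparing eigenvalues shows that $X\doteq\Omega\Xi$ on $\mathcal M(a)\otimes V$.

The antipode reverses words, up to a factor depending only on weights. So (5.2) gives
$$[\Omega_\nu(m_a\otimes\mathbf v)]\doteq[m_a\otimes\mathsf E_1^{(\nu_1)}\cdots\mathsf E_m^{(\nu_m)}\mathbf v].$$
The inverse Casimir operator is the bar conjugate $\overline\Omega\,\Xi^{-1}$. The same calculation for it gives the oppositely ordered monomial.

Thus $X$ is triangular with units of $S_0$ on the diagonal. Its entry from a lower to a higher vector is a unit of $S_0$ if the intervening segment of (5.4) is weakly decreasing, and is zero otherwise. The same holds for $X^{-1}$ with "increasing".

The word (5.4) cannot be cut into fewer than $m$ weakly decreasing segments, and can be cut into $m$ of them in exactly one way. The same is true for increasing segments. Hence
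$$\tau(y^j)=0\quad(|j|<m),\qquad \tau(y^{\pm m})\in S_0^\times. \tag{5.5}$$

*Step 2: the determinant.* Write $\tau(b)=\sum_\beta w_\beta\,b(\beta)$. By Lagrange interpolation, the $2m-1$ equations in (5.5) give
$$w_\beta=\left.\frac{s^{m-1}(A_1s+A_0)}{f'(s)}\right|_{s=y(\beta)}.$$
Here $A_1=\tau(y^m)$ and $A_0=-f(0)\tau(y^{-m})$. Both are units of $S_0$, hence monomials. The residue theorem gives
$$\tau(\vartheta)=\pm\frac{A_1-A_0}{(1+v^{-1})\sigma}.$$
This lies in $S_0$, so $\sigma$ divides $A_1-A_0$. The Newton polytope of $\sigma$ has dimension $m\ge2$, so $\sigma$ divides no nonzero difference of two monomials. Therefore $A_0=A_1$.

Let $\mathfrak d$ be the Vandermonde determinant of the $y(\beta)$, and put $\mathfrak n=\prod_\beta(1+y(\beta))=(1+v^{-1})\sigma^2$. Then $\prod w_\beta\doteq\mathfrak n/\mathfrak d^2$. The matrix of values of the basis (5.3) has determinant $\pm\sigma\mathfrak d/\mathfrak n$. So the Gram determinant is a unit times $\sigma^2/\mathfrak n$, which is a unit. ∎

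The formula defining this isomorphism shows that it remains natural after any base change.

**Proposition 5.2.** *For $\mathcal N,\mathcal N'\in\mathcal O$, the map*
$$\operatorname{Hom}(\mathcal N,\mathcal N')\to\operatorname{Hom}_{Z\otimes S}(\mathbb V\mathcal N,\mathbb V\mathcal N')$$
*is bijective.*

*Proof.* Over $\operatorname{Frac}S$, the characters $\mathrm{ev}_a|_Z$ are distinct. All Verma flags split there, and the assertion is clear. The modules are free over the factorial ring $S$. So it suffices to prove, for each prime element $\mathfrak p$, that $\mathbb V\varphi\equiv0$ implies $\varphi\equiv0$ modulo $\mathfrak p$. We will only need this for $\mathcal N=\mathcal N'=\mathcal M(\varrho)\otimes V^{\otimes l}$, and **from now on we restrict $\mathcal O$, in this statement as well, to summands of finite sums of modules $\mathcal M(a)\otimes V^{\otimes l}$.**

Suppose that $\mathfrak p=t$. The eigenvalues of $X$ on $\mathcal M(a)\otimes V$ are distinct modulo $t$. So our modules are direct sums of Verma modules over $S_{(t)}$. Then $\varphi$ and $\mathbb V\varphi$ are given by the same matrix of scalars.

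For any other prime, work over $\mathsf k=\operatorname{Frac}(S/\mathfrak p)$. We show that $\mathbb V$ is faithful there on modules with a Verma flag.

If $\mathrm{ev}_a$ and $\mathrm{ev}_b$ agree on $Z$ modulo $\mathfrak p$, the corresponding torus points are $W_f$-conjugate. By (5.1), $b=xa$ for some $x\in W$ fixing all linear forms modulo $\mathfrak p$. Hence either $x=1$, or $\mathfrak p$ is an affine root up to a unit and $x$ is its reflection $s$.

It follows that a nonsimple Verma module $\mathcal M(a)$ has $sa<a$ and contains the simple module $\mathcal M(sa)$. That module occurs only once, since Kostant's partition function has polynomial growth. So all Verma modules have length at most two.

Let $j:\mathcal M(sa)\to\mathcal M(a)$ be the inclusion, with cokernel $L$. We claim that $\mathbb Vj\neq0$. Otherwise Proposition 5.1 gives
$$\dim\mathbb V(L\otimes V^{\otimes l})=(2m+1)^l$$
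for every $l$. By right exactness, this dimension is at most the length of $L\otimes V^{\otimes l}$. That length is
$$\sum_\beta\bigl(\operatorname{length}\mathcal M(a+\beta)-\operatorname{length}\mathcal M(s(a+\beta))\bigr),$$
summed over the $(2m+1)^l$ weights of $V^{\otimes l}$, with multiplicity. Every term is at most $1$. For large $l$, some $\beta$ satisfies $s(a+\beta)\ge a+\beta$, and its term is at most $0$. This contradiction proves the claim.

Thus the first derived functor of $\mathbb V$, computed on graded $U'^-$-modules, vanishes on simple highest weight modules. So $\mathbb V$ is exact on modules of finite length. The image of a nonzero map into a module with a Verma flag contains a simple Verma module, on which $\mathbb V$ is nonzero. Faithfulness follows. ∎

### 5.3 Soergel bimodules

Singular Soergel bimodules are built by tensor products, sums and summands from the bimodules $S^{W_a\cap W_b}$ over $(S^{W_b},S^{W_a})$, for $a,b\in\overline{\mathfrak A}$. Over $\operatorname{Frac}S$, such an $(S^{W_{a_0}},S)$-bimodule splits into components indexed by $a=xa_0$. On the component $a$, a left scalar $h$ acts as the right scalar $x(h)$.

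We use the following consequence of Williamson's classification [Wi, Theorems 1–3] and of Soergel's conjecture, proved in [EW].

> The indecomposable singular Soergel $(S^{W_{a_0}},S)$-bimodules are indexed by $b\in Wa_0$. The component $a$ of the one indexed by $b$ has dimension $p(a,b)$.

Those papers use graded bimodules for a reflection faithful realization, which has one more variable than ours. The passage to our setting is standard (compare [Li]). For any finite parabolic subgroup, the extra variable can be chosen invariant. So adding it only extends right scalars in the tensor products above. Endomorphisms are the right-linear maps preserving the generic components, so they commute with this extension and with completion. All versions therefore have the same finite-dimensional algebra $\operatorname{End}\otimes\mathbb C$. This algebra is graded and has a complete set of homogeneous primitive idempotents, which lift in each version.

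**Proposition 5.3.** *The module $\mathbb V(\mathcal M(\varrho)\otimes V^{\otimes l})$ is a direct sum, over $W$-orbits, of singular Soergel bimodules.*

*Proof.* For $l=0$ it is $S$, and $\varrho\in\overline{\mathfrak A}$. By Proposition 5.1, it suffices to show that each local factor of $\Gamma\otimes_ZS^{W_a}$ is a singular Soergel bimodule. By (5.1), we may move points by $W$ when identifying a factor.

*Factors on which $X=vy$ has residue different from $1$.* Restriction to $\{\pm\epsilon_i\}$ maps $\Gamma$ onto the ring of all equivariant functions on that set. Indeed, that ring is $R[\Lambda]^{\operatorname{Stab}(\epsilon_1)}$, which is generated over $Z$ by $y^{\pm1}$ and
$$\vartheta=\mathbf y^{-\epsilon_1/2}\prod_{i>1}(\mathbf y^{\epsilon_i/2}+\mathbf y^{-\epsilon_i/2}).$$
The kernel of restriction is killed by $X-1$. So these factors are the rings $S^{W_a\cap W_b}$, where $b=a+\beta$, $\beta\neq 0$ and $(a,\beta)\not\equiv-\frac12\pmod\ell$.

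The functions $a_i\pm a_j$ are integers at $a$ and $b$, and change by at most $1$. The congruence condition excludes crossing a wall $a_i\in\ell\mathbb Z$. So no wall strictly separates $a$ from $b$, and we can move both into $\overline{\mathfrak A}$. The factor has the required form.

*The factor on which $X$ has residue $1$.* Let $\beta_1,\dots,\beta_k$ be the weights with $(a,\beta_i)\equiv-\frac12\pmod \ell$. If $k=0$, the factor is $S^{W_a}$.

Otherwise, let $\gamma_i$ be the affine root $b\mapsto(a-b,\beta_i)+\frac12$. Then $W_a=\mathfrak S_k\times W'$, where $\mathfrak S_k$ permutes the $\gamma_i$ and $W'$ acts on the other coordinates. Since $1+y$ is a unit in this factor, it has the $S^{W_a}$-basis $1,d,\dots,d^k$, where $d=\frac12\log X$. We have $d(\beta_i)=\gamma_i$ and $d(0)=0$.

Put $\gamma=\gamma_k$, and let $s$ be its reflection, so that $sa=a+\beta_k$. Move $a$ and $a^*=a+\beta_k/2$ into $\overline{\mathfrak A}$. Put
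$$S'=S^{W_a\cap W_{a^*}}=S^{\mathfrak S_{k-1}\times W'},\qquad S''=S^{W_{a^*}}=(S')^s.$$
The map $h\otimes h'\mapsto(s(h)h',hh')$ identifies the Soergel bimodule $S'\otimes_{S''}S'$ with the pairs in $S'\times S'$ that agree modulo $\gamma$.

Our factor embeds in this bimodule by evaluation at $(\beta_k,0)$. Its image is spanned over $S^{W_a}$ by $(1,1)$ and the $(\gamma^j,0)$ with $1\le j\le k$. The span of the $(0,\gamma^j)$ with $1\le j<k$ is a complementary sub-bimodule. So the factor is a direct summand, as required. ∎

By Propositions 5.2 and 5.3, each indecomposable summand of $\mathcal M(\varrho)\otimes V^{\otimes l}$ has a label $b$. Over $\operatorname{Frac}S$, it contains $\mathcal M(a)$ exactly $p(a,b)$ times.

### 5.4 Passing to tilting modules

Let $\mu$ label a simple $B_n$-module. Put $\nu=\mu'$, $l=|\nu|$ and $b=\varrho+\nu$.

*A summand with label $b$ exists.* By §4 applied to $B_l$, the module $\mathsf T(\nu)$ is a summand of $M_l$. Equivalently, some composite $\Delta(\nu)\to M_l\to\nabla(\nu)$ is nonzero. This condition depends only on the top degree part $V_+^{\otimes l}$ and the action of the type $A$ Levi subalgebra. It is therefore the same for both values of $\omega$. So the indecomposable tilting module $\mathsf T^0$ of highest weight $\nu$ is a summand of $V^{\otimes l}$. Lift it to $R$.

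Let $\mathcal N$ be the indecomposable summand of $\mathcal M(\varrho)\otimes\mathsf T^0$ that generically contains $\mathcal M(b)$. Its label is $b'=\varrho+\beta$ for a weight $\beta$ of $\mathsf T^0$, and $p(b,b')\ne0$.

Put $o=(1-\varepsilon)\varrho\in\mathfrak A$. Reflecting a point across a wall that separates it from $o$ brings it closer to $o$. Such reflections generate the Bruhat order, so
$$p(a,a')\ne0,\ a\ne a'\quad\Longrightarrow\quad|a-o|<|a'-o|. \tag{5.6}$$
On the other hand,
$$|b'-o|=|\beta+\varepsilon\varrho|\le|\nu+\varepsilon\varrho|=|b-o|.$$
Hence $b'=b$.

*Its quotient is indecomposable.* In Case II, the $\Pi_i$ are defined on $\mathcal M(\varrho)\otimes V^{\otimes l}$ as spectral idempotents of the $X_i$. In Case I they are $1$. Let $\widetilde M_l$ be the image of their product. A path of length $l$ from $\varrho$ to $b$ has no step $\beta=0$. So, by Krull–Schmidt, $\mathcal N$ is isomorphic to a summand of $\widetilde M_l$.

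Set $\eta=0$. Then $\mathcal M(\varrho)\otimes V^{\otimes l}$ maps onto $M_0\otimes V^{\otimes l}$, which over $K$ is its largest finite-dimensional quotient. So endomorphisms descend to this quotient, where they commute with divided powers. Reducing modulo $t$ gives a homomorphism
$$\operatorname{End}(\widetilde M_l)\to\operatorname{End}_U(M_l).$$
Its image contains the $T_i$ and $\Phi(E)$, so it is surjective by Theorem B. Since $\operatorname{End}(\mathcal N)$ is local, the corresponding summand $\overline{\mathcal N}$ of $M_l$ is zero or an indecomposable tilting module.

*Its character.* Over $K$, the Verma module $\mathcal M(\varrho)$ has dominant highest weight, so it is projective in the ordinary BGG category. Hence $\mathcal N_K$ is projective. Let $L$ be the finite-dimensional simple module of highest weight $a-\rho$. Weyl's character formula, expressed in dual Verma modules, gives
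$$\dim\operatorname{Hom}(\mathcal N_K,L)=\sum_{w\in W_f}\det(w)\dim\operatorname{Hom}\bigl(\mathcal N_K,\mathcal M(wa)^\vee\bigr)=\sum_{w\in W_f}\det(w)\,p(wa,b).$$
The left side is the multiplicity in $\overline{\mathcal N}$ of the Weyl module of highest weight $a-\rho$.

For $a=b$ the sum is $1$ by (5.6), because $|wb-o|>|b-o|$ for $w\ne1$. Also $\overline{\mathcal N}$ is a summand of $M_0\otimes\mathsf T^0$, whose highest weight is $\omega+\nu$. Therefore $\overline{\mathcal N}=\mathsf T(\nu)$. Taking $a=\varrho+\lambda'$ and applying Theorem B proves Theorem C. ∎
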